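\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\let\phi\varphi
\def\O{\mathcal O}
\def\FF{\mathcal F}
\def\p{\mathfrak p}
\def\PP{P\mkern -1mu P}
\def\pair#1{{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\def\arxiv#1{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The topological description of toric varieties]%
  {A short proof of the topological\\description of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz proved that a toric variety deformation retracts equivariantly
  onto a quotient of the compact torus times the order complex of its fan,
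  and that it is homeomorphic to this quotient if the fan is complete.
  We give a short proof in which the fan is neither completed nor subdivided.

  We also obtain an elementary proof of his theorem that the integral
  equivariant cohomology is the ring of piecewise polynomials
  whenever the odd ordinary cohomology vanishes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X_\Sigma$ be the toric variety given by a rational fan~$\Sigma$
in the Lie algebra of the torus~$T\cong(S^1)^n$.
When $X_\Sigma$ is projective, a theorem of Jurkiewicz~\cite{Jurkiewicz}
identifies the orbit space~$X_\Sigma/T$ with a polytope,
and the variety can be reassembled from this polytope and~$T$.
For other fans the role of the polytope is played by the
order complex~$\FF(\Sigma)$, whose simplices are the chains of cones.

We regard a point of~$|\FF(\Sigma)|$ as a family~$a=(a_\sigma)_{\sigma\in\Sigma}$
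of non-negative numbers with sum~$1$ whose support is a chain, and we write
$\min a$ for the smallest cone in this chain.
Let $T_\sigma\subset T$ be the subtorus with Lie algebra spanned by~$\sigma$,
and put
\begin{equation}\label{definition-Y}
  Y_\Sigma=\bigl(T\times|\FF(\Sigma)|\bigr)\bigm/\mathord\sim\,,
  \qquad
  (g,a)\sim(g',a)\iff g^{-1}g'\in T_{\min a}.
\end{equation}
This model is attributed to MacPherson and occurs in the work of
Davis--Januszkiewicz~\cite{DavisJanuszkiewicz}; see~\cite{Franz} for its history.
The purpose of this note is to simplify the proof of the following result
of Franz \cite[Thm.~1.1]{Franz}.

\begin{theorem}\label{main-C}
  There is a $T$-equivariant embedding~$Y_\Sigma\hookrightarrow X_\Sigma$
  whose image is a $T$-equivariant strong deformation retract of~$X_\Sigma$.
  For complete~$\Sigma$ this embedding is a homeomorphism.
\end{theorem}

Franz begins with a complete fan. He builds a simplex in the non-negative part
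of~$X_\Sigma$ for each chain of cones, and he checks that these simplices fit
together by subdividing the star of every cone barycentrically.
Roth~\cite{Roth} gives another treatment of the non-negative part
in the complete case, again simplex by simplex.
To pass to an arbitrary fan, Franz embeds it into a complete one.
That this can be done is a substantial theorem: it follows from
Sumihiro's equivariant completion~\cite{Sumihiro}, and combinatorial proofs
are the subject of papers by Ewald--Ishida~\cite{EwaldIshida}
and Rohrer~\cite{Rohrer}.

The proof below uses only the basic properties of affine charts and orbits,
together with point-set topology. It rests on two observations.
First, the points of an affine chart with coordinates in~$[0,1]$ form
a topological cone over the corresponding points of the smaller charts.
The order complex is built by the same recursion,
so no simplices have to be matched up.
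Second, any retraction of the non-negative part that preserves orbits
is a deformation retraction, the homotopy being a weighted geometric mean.
Such a retraction is obtained by extending barycentric coordinates
with Tietze's theorem, which takes the place of the completion theorem.

Like Franz's argument, ours covers real toric varieties and non-negative parts
as well. Section~\ref{monoids} contains the general statement,
and Section~\ref{proof-main} the proof.

\medskip

The main application of Theorem~\ref{main-C} in~\cite{Franz} is the following
extension \cite[Thm.~1.3]{Franz} of a result of
Bahri--Franz--Ray~\cite{BahriFranzRay}.

\begin{theorem}\label{piecewise}
  Suppose that $H^*(X_\Sigma;\Z)$ is concentrated in even degrees.
  Then the $H^*(BT;\Z)$-algebra $H_T^*(X_\Sigma;\Z)$ is isomorphic to
  the algebra~$\PP(\Sigma;\Z)$ of integral piecewise polynomials on~$\Sigma$.
\end{theorem}

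The original proof depends on the exactness of the integral Atiyah--Bredon
sequence, due to Franz--Puppe~\cite{FranzPuppe}.
In Section~\ref{proof-piecewise} we replace it by two Gysin sequences.

\medskip

Several ingredients come from earlier work. The one-parameter subgroups
in Section~\ref{unit-interval} are those of~\cite[Sec.~3]{Franz},
and they lead to the same triangulation. The set of points defined
over~$[0,1]$, which is our starting point, is identified
in~\cite[Sec.~4]{Franz} as a consequence of the theorem; it is also known
as the canonical compactification of a cone or fan, see~\cite[App.~B]{RTW}.
Lemma~\ref{retraction} is a relative version of the classical map to a nerve
given by a partition of unity, and stratifying an order complex by extreme
vertices is standard in stratified homotopy theory, see~\cite{Douteau}.
Straight-line homotopies preserving toric strata appear,
for a different purpose, in~\cite[Sec.~3.4]{RSTZ}.
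Section~\ref{proof-piecewise} adapts the divisibility argument
of Chang--Skjelbred~\cite{ChangSkjelbred}; we apply it to the skeleta
of the order complex instead of the filtration by orbit dimension.

\section{Toric varieties over monoids}\label{monoids}

\noindent
Let $N$ be a lattice of rank~$n$ with dual~$M$, and let $\Sigma$ be a (finite)
fan of pointed rational cones in~$N\otimes\R$.
The letter~$k$ stands for one of the multiplicative monoids
$\C$,~$\R$ and~$\R_+=[0,\infty)$.
For~$\sigma\in\Sigma$ put $S_\sigma=\sigma^\vee\cap M$, and let
\[
  X_\sigma(k)=\Hom(S_\sigma,k)
\]
be the space of monoid homomorphisms, with the topology of pointwise convergence.
These spaces are the open charts of the toric variety~$X_\Sigma(k)$;
for~$\tau\le\sigma$ the inclusion~$X_\tau(k)\subset X_\sigma(k)$
is restriction from~$S_\tau$ to~$S_\sigma$.
The group~$\Hom(M,k\setminus\{0\})$ acts by pointwise multiplication,
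and so does its compact subgroup~$T(k)=\Hom(M,k\cap S^1)$.
Let $T_\sigma(k)\subset T(k)$ consist of the homomorphisms
that are trivial on~$\sigma^\perp\cap M$.
The point~$x_\sigma\in X_\sigma(k)$ takes the value~$1$ on~$\sigma^\perp\cap M$
and $0$ elsewhere. Its orbit under~$\Hom(M,k\setminus\{0\})$
is denoted by~$\O_\sigma(k)$.

We use the following textbook facts,
see \cite[Secs.~1.2--1.4, 3.1 and~4.1]{Fulton}.

\begin{enumerate}
\item[(A)]
  The monoid~$S_\sigma$ is finitely generated.
  The faces of~$\sigma$ are the cones~$\sigma\cap m^\perp$ with~$m\in S_\sigma$,
  and $S_{\sigma\cap m^\perp}$ is generated by~$S_\sigma$ and~$-m$.
  For $\sigma$,~$\tau\in\Sigma$ one has $S_{\sigma\cap\tau}=S_\sigma+S_\tau$ and
  $X_\sigma(k)\cap X_\tau(k)=X_{\sigma\cap\tau}(k)$.
  The space~$X_\Sigma(k)$ is Hausdorff. Being locally compact
  and second countable, it is therefore metrizable.
\item[(B)]
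  The orbits~$\O_\tau(k)$ partition~$X_\Sigma(k)$, and $\O_0(k)$ is dense.
  The chart~$X_\sigma(k)$ is the union of the~$\O_\tau(k)$ with~$\tau\le\sigma$.
  Two of its points lie in the same orbit if and only if
  they have the same zeros on~$S_\sigma$.
\item[(C)]
  Taking absolute values defines a continuous $T(k)$-invariant retraction
  $x\mapsto|x|$ of~$X_\Sigma(k)$ onto~$X_\Sigma(\R_+)$.
  Each~$x\in\O_\sigma(k)$ is of the form~$g\,|x|$,
  where $g\in T(k)$ is unique modulo~$T_\sigma(k)$.
\end{enumerate}

Define $Y_\Sigma(k)$ by~\eqref{definition-Y}, with $T(k)$ and~$T_\sigma(k)$
in place of $T$ and~$T_\sigma$. Theorem~\ref{main-C} is the case~$k=\C$
of the next statement, which is \cite[Thm.~2.1]{Franz}.

\begin{theorem}\label{main}
  There is a $T(k)$-equivariant
  embedding~$Y_\Sigma(k)\hookrightarrow X_\Sigma(k)$ whose image is
  a $T(k)$-equivariant strong deformation retract of~$X_\Sigma(k)$.
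  For complete~$\Sigma$ this embedding is a homeomorphism.
\end{theorem}

\section{The topological description}\label{proof-main}

\noindent
In this section $X$,~$X_\sigma$ and~$\O_\sigma$ are short for
$X_\Sigma(\R_+)$,~$X_\sigma(\R_+)$ and~$\O_\sigma(\R_+)$.

\subsection{Points over the unit interval}\label{unit-interval}

Consider the compact subsets
\[
  K_\sigma=\Hom(S_\sigma,[0,1]),
  \qquad
  K_{<\sigma}=\bigcup_{\tau<\sigma}K_\tau,
  \qquad
  K=\bigcup_{\sigma\in\Sigma}K_\sigma
\]
of~$X$. By~(A) we have $K_\sigma\cap K_\tau=K_{\sigma\cap\tau}$.
Every~$x\in K_\sigma$ is equal to~$1$ on~$\sigma^\perp\cap M$,
since $x(m)\,x(-m)=1$ there. In particular, $K_0=\{x_0\}$.

For~$\sigma\ne0$ fix a lattice point~$v$ in the relative interior of~$\sigma$.
Then $\pair{m,v}>0$ for all~$m\in S_\sigma\setminus\sigma^\perp$.
For $t\in[0,1]$ and~$y\in K_\sigma$ define $\lambda_\sigma(t)\,y\in K_\sigma$ by
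\[
  \bigl(\lambda_\sigma(t)\,y\bigr)(m)=t^{\pair{m,v}}\,y(m),
\]
where $0^0=1$. This point is $x_\sigma$ if $t=0$,
and it lies in the orbit of~$y$ if $t>0$.

\begin{lemma}\label{cone}
  For~$\sigma\ne0$, the map~$(t,y)\mapsto\lambda_\sigma(t)\,y$ induces
  a homeomorphism from the
  cone~$([0,1]\times K_{<\sigma})/(\{0\}\times K_{<\sigma})$ onto~$K_\sigma$.
\end{lemma}

\begin{proof}
  Choose finitely many generators of~$S_\sigma$, and let $A$ be the set
  of those not in~$\sigma^\perp$. The function
  \[
    \rho\colon K_\sigma\to[0,1],
    \qquad
    \rho(x)=\max_{m\in A}\,x(m)^{1/\pair{m,v}}
  \]
  satisfies $\rho(\lambda_\sigma(t)\,y)=t\,\rho(y)$
  and vanishes only at~$x_\sigma$.
  Since $x\le1$ on all generators, $\rho(x)=1$ holds if and only if
  $x(m)=1$ for some~$m\in S_\sigma\setminus\sigma^\perp$.
  By~(A), the equation~$x(m)=1$ is equivalent to~$x\in K_{\sigma\cap m^\perp}$.
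  Thus $\rho^{-1}(1)=K_{<\sigma}$.

  It follows that each~$x\ne x_\sigma$ has exactly one preimage, namely
  $t=\rho(x)$ and $y(m)=t^{-\pair{m,v}}x(m)$.
  Our map is therefore a continuous bijection from a compact space
  to a Hausdorff space.
\end{proof}

Let $e_\sigma\in|\FF(\Sigma)|$ be the vertex corresponding to~$\sigma$.
We write $F_\sigma$ and~$F_{<\sigma}$ for the subcomplexes of~$|\FF(\Sigma)|$
spanned by the faces and by the proper faces of~$\sigma$, respectively.
Then $F_\sigma$ is the cone over~$F_{<\sigma}$ with apex~$e_\sigma$.

\begin{proposition}\label{triangulation}
  There is a homeomorphism~$\phi\colon|\FF(\Sigma)|\to K$ such that
  $\phi(F_\sigma)=K_\sigma$ for all~$\sigma$
  and $\phi(a)\in\O_{\min a}$ for all~$a$.
\end{proposition}

\begin{proof}
  We use induction on the number of cones.
  For~$\Sigma=\{0\}$ both spaces are points.
  Otherwise let $\sigma$ be a maximal cone, and let
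  $\phi\colon F'\to K'$ be the homeomorphism
  for the fan~$\Sigma\setminus\{\sigma\}$.
  We have $F'\cap F_\sigma=F_{<\sigma}$ and
  $K'\cap K_\sigma=K_{<\sigma}=\phi(F_{<\sigma})$.
  By Lemma~\ref{cone}, the formula
  \[
    \phi\bigl(t\,a+(1-t)\,e_\sigma\bigr)=\lambda_\sigma(t)\,\phi(a),
    \qquad a\in F_{<\sigma},\; t\in[0,1],
  \]
  extends $\phi$ to a homeomorphism~$F'\cup F_\sigma\to K'\cup K_\sigma$.
  It sends $e_\sigma$ to~$x_\sigma$. For~$t>0$, neither the smallest cone
  on the left nor the orbit on the right depends on~$t$.
\end{proof}

\subsection{The embedding, and the case of complete fans}

Put
\[
  K(k)=\{\,x\in X_\Sigma(k):|x|\in K\,\}.
\]
By (C) and Proposition~\ref{triangulation}, the map~$(g,a)\mapsto g\,\phi(a)$
induces a continuous equivariant bijection~$Y_\Sigma(k)\to K(k)$.
The source is compact and the target Hausdorff, so this is a homeomorphism.
It is the embedding in Theorem~\ref{main}.

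Each point of~$\O_0$ is of the form~$m\mapsto e^{-\pair{m,u}}$
with~$u\in N\otimes\R$, and it belongs to~$K_\sigma$ if $u\in\sigma$.
If $\Sigma$ is complete, the closed set~$K$ therefore contains
the dense orbit~$\O_0$. Hence $K=X$ and $K(k)=X_\Sigma(k)$ in this case.

\subsection{Case of arbitrary fans}

It remains to deform $X_\Sigma(k)$ onto~$K(k)$.

\begin{lemma}\label{retraction}
  There is a continuous retraction~$r\colon X\to K$
  such that $r(\O_\sigma)\subset\O_\sigma$ for all~$\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
  Let $b_\sigma\colon K\to\R_+$, $\sigma\in\Sigma$,
  be the coordinates of~$\phi^{-1}$.
  By Proposition~\ref{triangulation} and~(B),
  \begin{equation}\label{support}
    \text{$b_\sigma$ is positive on~$\O_\sigma$ and zero outside~$X_\sigma$.}
  \end{equation}
  We extend $b_\sigma$ to~$X$ as follows. Extend it by zero to the closed
  set~$Z_\sigma=K\cup(X\setminus X_\sigma)$, then by Tietze's theorem
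  to a continuous function~$X\to\R_+$, and finally add the distance
  to~$Z_\sigma$ in some metric on~$X$.
  Since $\O_\sigma\setminus K$ is disjoint from~$Z_\sigma$,
  property~\eqref{support} now holds on all of~$X$. Set
  \[
    c_\sigma=\max\Bigl(0,\;b_\sigma-\sum_\tau b_\tau\Bigr),
  \]
  where $\tau$ runs through the cones that are not comparable with~$\sigma$.

  The support of~$c(x)=(c_\sigma(x))_{\sigma\in\Sigma}$ is a chain,
  because two incomparable cones $\sigma$,~$\tau$ in it would give
  $b_\sigma(x)>b_\tau(x)>b_\sigma(x)$.
  If $x\in\O_\sigma$, then $b_\tau(x)=0$ unless~$\tau\ge\sigma$,
  by \eqref{support} and~(B).
  Hence $c_\sigma(x)=b_\sigma(x)>0$, and $\sigma$ is the smallest cone
  in the chain. If $x\in K$, then the support of~$b(x)$ is already a chain,
  so that $c(x)=b(x)=\phi^{-1}(x)$. Consequently,
  \[
    r(x)=\phi\Bigl(c(x)\Bigm/\sum_{\sigma\in\Sigma}c_\sigma(x)\Bigr)
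  \]
  is well-defined and has the required properties.
\end{proof}

Let $x\in X_\sigma(k)$ and $y=r(|x|)$. By Lemma~\ref{retraction} and~(B),
the point~$y$ lies in~$X_\sigma$ and has the same zeros on~$S_\sigma$ as~$x$.
For $s\in[0,1]$ and~$m\in S_\sigma$ define
\begin{equation}\label{homotopy}
  h_s(x)(m)=
  \begin{cases}
    \dfrac{x(m)}{|x(m)|}\;|x(m)|^{1-s}\,y(m)^s & \text{if $x(m)\ne0$,}\\[2ex]
    0 & \text{if $x(m)=0$.}
  \end{cases}
\end{equation}
This is multiplicative in~$m$ and compatible with the inclusions of charts,
so it defines a map~$h_s\colon X_\Sigma(k)\to X_\Sigma(k)$.
The expression~\eqref{homotopy} is clearly continuous in~$(s,x)$
where $x(m)\ne0$. At the remaining points $x(m)=y(m)=0$,
and continuity follows from the estimate
\[
  |h_s(x)(m)|\le\max\bigl(|x(m)|,\,y(m)\bigr),
\]
whose right-hand side is a continuous function on~$X_\sigma(k)$.
Each~$h_s$ is $T(k)$-equivariant because $y$ depends only on~$|x|$.
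Finally, $h_0$ is the identity, $|h_1(x)|=y$ lies in~$K$,
and for~$x\in K(k)$ we have $y=|x|$, hence $h_s(x)=x$ for all~$s$.
This proves Theorem~\ref{main}.\qed

\section{Piecewise polynomials}\label{proof-piecewise}

\noindent
We turn to Theorem~\ref{piecewise}. Cohomology is taken with integer
coefficients. By Theorem~\ref{main-C} we may work with~$Y=Y_\Sigma$
instead of~$X_\Sigma$. We assume that $H^*(Y)$ is concentrated in even degrees,
and we abbreviate $H=H_T^*(Y)$.

Identify $R=H^*(BT)$ with the symmetric algebra on~$M=H^2(BT)$,
and let $\p_\sigma\subset R$ be the prime ideal generated
by~$\sigma^\perp\cap M$. Then $H_T^*(T/T_\sigma)=R/\p_\sigma$ is the ring
of integral polynomials on~$\sigma$. A piecewise polynomial is a family
of such polynomials compatible with restriction to faces.
In other words, $\PP=\PP(\Sigma;\Z)$ is the kernel of
\begin{equation}\label{definition-PP}
  \bigoplus_{\sigma}R/\p_\sigma\to\bigoplus_{\tau<\sigma}R/\p_\tau,
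  \qquad
  (f_\sigma)\mapsto(f_\sigma|_\tau-f_\tau).
\end{equation}

By construction, $Y$ is a finite $T$-CW complex with one
cell~$T/T_{\sigma_0}\times\Delta^p$ for each chain~$\sigma_0<\dots<\sigma_p$.
Attaching one cell at a time and using long exact sequences,
we see for subcomplexes~$B\subset A$ of~$Y$ that
\begin{equation}\label{annihilator}
  \text{$H_T^*(A,B)$ is annihilated by~$\textstyle\prod\p_{\sigma_0}$,}
\end{equation}
where the product is taken over the cells of~$A$ not in~$B$.
Let $Y^p$ be the part of~$Y$ over the $p$-skeleton of~$\FF(\Sigma)$.
The module~$H_T^*(Y^1,Y^0)$ is concentrated in odd degrees, and the connecting
map of the pair~$(Y^1,Y^0)$ is~\eqref{definition-PP}. Hence
\begin{equation}\label{one-skeleton}
  H_T^{\rm even}(Y^1)=\PP
\end{equation}
as $R$-algebras. We show that restriction to~$Y^1$ is the desired isomorphism.

\subsection{Step~1}

For every subtorus~$G\subset T$, the Serre spectral sequence shows
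that $H_G^*(Y)$ is concentrated in even degrees.

\begin{lemma}\label{regular}
  Every primitive~$l\in M$ acts injectively on~$H$.
  If $l$,~$l'$ are part of a basis of~$M$,
  then $l'$ acts injectively on~$H/lH$.
\end{lemma}

\begin{proof}
  The kernel~$G$ of the character~$l$ is a subtorus. For parity reasons,
  the Gysin sequence of the circle bundle~$ET\times_G Y\to ET\times_T Y$
  reduces to
  \[
    0\longrightarrow H\stackrel{l}\longrightarrow H
    \longrightarrow H_G^*(Y)\longrightarrow0.
  \]
  This gives the first claim. The second follows by applying the same argument
  to~$G$ and its primitive character~$l'|_G$.
\end{proof}

\subsection{Step~2}

Next we give a direct proof of \cite[Prop.~5.2]{Franz}.

\begin{lemma}\label{full}
  Each maximal cone~$\sigma\in\Sigma$ has dimension~$n$.
  In particular, $\PP$ embeds into a direct sum of copies of~$R$.
\end{lemma}

\begin{proof}
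  Let $A$,~$B$ and~$Y'$ be the parts of~$Y$ over $F_\sigma$,~$F_{<\sigma}$
  and~$|\FF(\Sigma\setminus\{\sigma\})|$. Then $Y=A\cup Y'$ and $B=A\cap Y'$.
  Contracting $F_\sigma$ to its apex gives $H_T^*(A)=R/\p_\sigma$.
  No~$\p_\tau$ with~$\tau<\sigma$ is contained in the prime ideal~$\p_\sigma$.
  By~\eqref{annihilator}, some~$f\in R\setminus\p_\sigma$ therefore
  annihilates~$H_T^*(B)$. The non-zero class of~$f$ in~$H_T^*(A)$ thus lifts to
  $H_T^*(A,B)=H_T^*(Y,Y')$, which is a module over~$R/\p_\sigma$.
  The image of this lift in~$H$ is annihilated by~$\p_\sigma$,
  and it is non-zero because its restriction to~$A$ is so.
  By Lemma~\ref{regular}, the lattice~$\sigma^\perp\cap M$ cannot contain
  a primitive vector, which means $\sigma^\perp=0$.
\end{proof}

\subsection{Step~3}

By~\eqref{one-skeleton} there is an exact sequence
\[
  H_T^{\rm even}(Y,Y^1)\longrightarrow H\longrightarrow\PP
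  \longrightarrow H_T^{\rm odd}(Y,Y^1).
\]
A chain of three or more cones begins with a cone of codimension at least~$2$.
By~\eqref{annihilator}, the outer terms are therefore annihilated by a product
of ideals~$\p_1\cdots\p_q$, each of which contains two members
$l$,~$l'$ of some basis of~$M$.
Lemma~\ref{regular} now shows that $H\to\PP$ is injective,
and we consider $H$ as a submodule of~$\PP$.

Every~$f\in\PP$ satisfies $\p_1\cdots\p_q\,f\subset H$.
Removing one factor at a time, we are reduced to showing that
$lf\in H$ and~$l'f\in H$ together imply~$f\in H$.
Since $l'(lf)=l(l'f)\in lH$, Lemma~\ref{regular} gives $lf=lh$
for some~$h\in H$. By Lemma~\ref{full} we can cancel~$l$, so that $f=h$.
This proves Theorem~\ref{piecewise}.\qed

\end{document}
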